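# Sequential programs suffice for exact real computation at all finite types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Libraries for exact real computation provide an abstract type of real numbers with arithmetic, partial comparison, nondeterministic choice and limits. We study what can be programmed over this interface at higher types. Our main theorem is that parallel operators are never needed: at every finite type over the natural and the real numbers, a specification that is met by a computable element of the Scott model is also met by a program of sequential PCF. The specification may be partial and multivalued. This extends Normann's solution of the Cook–Berger problem to the reals, and removes the restriction to order two from a theorem of Bauer, Escardó and Simpson from 2002. The proof shows that every type over the reals is a sequentially definable retract of a type of total continuous functionals.

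We also show that the theorem depends on choices being repeatable. If the input may resolve its nondeterminism afresh at each call, then no sequential program, even with memoization, can approximate the maximum or the integral of a continuous function.

## 1 Introduction

Exact real computation lets a programmer treat real numbers as values, while a library computes with approximations behind an interface. Konečný, Park and Thies [KPT22] axiomatize such an interface in dependent type theory, with a monad $\mathsf M$ for nondeterminism, and extract Haskell programs that run on the AERN library. As evidence that the axioms are expressive enough, they show that any two real number types satisfying them are equivalent. This determines the real numbers, but not which operations on them can be programmed.

At first order that question is well understood. Languages with such an interface are Turing complete for real functions [PBC+24], and the equivalence preserves polynomial time [HTZ26]. Much of analysis, however, is about operators whose arguments are functions or other operators. At these types there are computable elements of the Scott model that no sequential program defines. Plotkin [Plo77] had to add a parallel conditional and a parallel existential quantifier to PCF to obtain them all.

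Over the natural numbers, Normann [Nor00] proved that these additions are unnecessary for total functionals, which settled a problem of Cook and Berger. Over the reals the answer depends on the semantics. In the interval domain, parallelism is already needed at first order [EHS04]. With reals represented by streams, Simpson [Sim98] gave sequential programs for maximization and integration. Bauer, Escardó and Simpson [BES02] then proved that parallelism is unnecessary for all total functionals of order at most two, such as those of type $(\mathsf R\to\mathsf R)\to\mathsf R$. To our knowledge the higher orders have remained open.

Normann's theorem does not apply directly. A program for a real functional need only terminate on arguments that respect equality of real numbers, so it is not total in his sense. Normann [Nor04, Nor05] proved density and topological embedding theorems for the resulting hierarchy, called the *intensional hierarchy*. His work and Schröder's [Sch10] show that from order three on it differs from the hierarchy of all continuous functionals. Longley [Lon17] has investigated when subset and quotient types are independent of the model. By Schröder's result, such independence fails at the types that concern us.

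In this paper we eliminate parallelism at all finite types.

### 1.1 Overview and main contributions

We consider specifications of the form
$$\Pi(x:\sigma).\ P\,x\to\mathsf M\,\Sigma(y:\tau).\ Q\,x\,y,$$
where $P$ and $Q$ are arbitrary classical predicates and $\sigma,\tau$ are built from $\mathsf N$, $\mathsf R$, $\times$, $\to$ and $\mathsf M$. Section 2 gives their meaning in the Scott model.

In Section 3 we construct finite approximations at every type. They combine partitions of unity, as in Normann's density theorem [Nor01], with Grilliot's method for computing a modulus of convergence [Gri71]. The additional feature is that the approximations converge digit by digit to a given realizer, while their weights depend only on the point that it realizes.

In Section 4 we use them to repair a program that does not respect equality of real numbers, without changing the function computed by one that does. It follows that **every type is a sequentially definable retract of a type of total functionals** (Theorem 1). The repair switches to a finite approximation when a consistency check first fails. A similar device appears in [Nor05, Sch10].

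Section 5 contains the main result: **a specification that is met by a computable element is met by a sequential program** (Theorem 2). Moreover, a single program over the abstract interface works for all implementations of that interface (Corollary 2). The plan of passing through total realizers goes back to [BES02].

In these implementations, the same choice made twice on the same realizers gives the same result. A nondeterministic semantics, such as that of [ME07], makes no such promise. In Section 6 we prove that **without repeatable choices, neither maximization nor integration has a sequential program** (Theorem 3).

## 2 Background

### 2.1 PCF and its Scott model

We use PCF with a type $\iota$ of natural numbers, a unit type and products. Finite objects, including rationals, are identified with their codes. The Scott model assigns a domain $D_\rho$ to each type $\rho$, with $D_\iota=\mathbb N_\bot$. Binary meets exist and are computed pointwise. The order, consistency, joins and application of compact elements are effective. An element of $D_{\rho\to\iota}$ is the join of the step functions $c\mapsto v$ below it.

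An element is *computable* if the compact elements below it are computably enumerable. Equivalently, it is definable in PCF with Plotkin's two parallel operators [Plo77]. It is *sequential* if it is denoted by a closed term of PCF alone.

The *total* elements of $D_\iota$ are the numbers. A tuple is total if its components are, and a function is total if it preserves totality. For total $t,t'$ we write $t\approx t'$ if they give the same numbers on all total arguments, componentwise at products. We use two standard facts [Ber93, LN15].

- **(T1)** Totality is upward closed. For total $t,t'$ we have $t\approx t'$ if and only if $t\sqcap t'$ is total. In particular, total functions respect $\approx$.
- **(T2)** From a compact $c$ one can compute an index of a computable total element $c^+\sqsupseteq c$.

By currying, every PCF type is isomorphic to a finite product of types $\rho_j\to\iota$, where each $\rho_j$ has fewer occurrences of $\iota$.

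### 2.2 Types and realizability

Our types are
$$\tau::=\mathsf 1\mid\mathsf N\mid\mathsf R\mid\tau\times\tau\mid\tau\to\tau\mid\mathsf M\tau .$$
Replacing $\mathsf N$ by $\iota$ and $\mathsf R$ by $\iota\to\iota$, and erasing $\mathsf M$, gives a PCF type, whose domain we also call $D_\tau$. We define a set $|\tau|$ of points and a relation $a\Vdash x$ between $D_\tau$ and $|\tau|$.

- $|\mathsf N|=\mathbb N$, and $n\Vdash n$.
- $|\mathsf R|=\mathbb R$, and $\alpha\Vdash x$ if for every $m$ the entry $\alpha(m)$ is a rational with $|\alpha(m)-x|<2^{-m}$. We call $\alpha$ a *name* of $x$.
- The unit type and products are interpreted componentwise.
- $f\Vdash F$ if $f(a)\Vdash F(x)$ whenever $a\Vdash x$. The set $|\sigma\to\tau|$ consists of the functions that have a realizer.
- $|\mathsf M\tau|$ consists of the nonempty subsets of $|\tau|$, and $a\Vdash S$ if $a$ realizes some element of $S$.

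These are the clauses of [KPT22], with Scott domains in place of Baire space. We write $A_\tau$ for the set of all realizers of type $\tau$. Every type has a sequential realizer $0$, built from zero by pairing and constant functions.

Without $\mathsf M$, a realizer realizes exactly one point, and we obtain the intensional hierarchy. The signed digits of [BES02] give the same hierarchy and the same definable points, because the two kinds of names can be translated into each other sequentially.

**Lemma 1.** *If $b\sqsubseteq a$ and $b\in A_\tau$, then $a$ and $b$ realize the same points.*

*Proof.* We use induction on $\tau$. At base types $a$ and $b$ have the same entries. Products and $\mathsf M$ are immediate. At a function type, $b(y)$ is a realizer below $a(y)$ for every realizer $y$, so the induction hypothesis applies to these values. ∎

**Definition 1.** A *specification* consists of types $\sigma,\tau$ and sets $P\subseteq|\sigma|$ and $Q\subseteq|\sigma|\times|\tau|$. An element $f\in D_{\sigma\to\tau}$ *meets* it if, whenever $a\Vdash x\in P$, there is $y$ with $f(a)\Vdash y$ and $(x,y)\in Q$.

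Two types are *isomorphic* if there is a bijection between their points that has sequential realizers in both directions. Isomorphisms lift through all type constructors. The *size* of a type is its number of occurrences of $\mathsf N$, $\mathsf R$ and $\mathsf M$. By currying, every type is isomorphic to a finite product of factors
$$\Delta\to\mathsf N,\qquad\Delta\to\mathsf R,\qquad\Delta\to\mathsf M\tau',\tag{1}$$
where $\Delta$ and $\tau'$ have smaller size than the original type.

We define atoms and contexts inductively. A *context* is a finite, possibly empty, product of atoms. An *atom* is a type $\Delta\to\mathsf N$ or $\Delta\to\mathsf R$ with $\Delta$ a context.

**Lemma 2.** *For every type $\Delta$ and $B\in\{\mathsf N,\mathsf R\}$, the type $\Delta\to B$ is isomorphic to an atom.*

*Proof.* Decompose $\Delta$ as in (1). By induction on size, the factors of the first two kinds are isomorphic to atoms. Every realizer of a factor $\Delta'\to\mathsf M\tau'$ also realizes the constant function with value $|\tau'|$. Since a realizer of type $B$ realizes only one point, every $F\in|\Delta\to B|$ is independent of this factor. We may therefore delete the factor. One direction of the isomorphism supplies $0$ for it, and the other ignores it. ∎

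## 3 Finite approximations

Throughout this section, $\Gamma$ and $\Delta$ are contexts.

### 3.1 Probes

A *probe* for $\Gamma$ selects an atom $\Delta\to B$ of $\Gamma$, a realizer $y\in A_\Delta$ and, if $B=\mathsf R$, a precision $m$. The *answer* $a[z]$ of $a\in D_\Gamma$ to the probe $z$ is the result of applying the selected component to these arguments. Whether $a$ realizes a given point depends only on its answers.

**Lemma 3.** *Suppose that $a\in A_\Gamma$ and that $b\in D_\Gamma$ answers every probe as $a$ does. If $h\in D_{\Gamma\to\mathsf N}$ is defined on all of $A_\Gamma$, then $h(a)=h(b)$.*

*Proof.* The meet $a\sqcap b$ has the same answers, so it is a realizer. Thus $h(a\sqcap b)$ is a number below both values. ∎

For $y\in A_\Delta$, let $y^\circ$ be the result of replacing every component at a real-valued atom by $0$.

**Lemma 4.** *Let $h\in D_{\Delta\to\mathsf N}$ be defined on $A_\Delta$. Then $y\mapsto h(y^\circ)$ belongs to $A_{\Delta\to\mathsf N}$. If $h$ itself belongs to $A_{\Delta\to\mathsf N}$, then $h(y^\circ)=h(y)$ for all $y\in A_\Delta$.*

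*Proof.* If $y$ and $y'$ realize the same point, then $y^\circ$ and $y'^\circ$ have the same answers. Lemma 3 gives the first claim.

For the second, multiply the real-valued components of $y$ by a real number $s$ and apply $h$. This realizes a function $\varphi:\mathbb R\to\mathbb N$ with $\varphi(1)=h(y)$ and $\varphi(0)=h(y^\circ)$. By continuity, $\varphi(s)$ is determined by a finite prefix of a name of $s$. That prefix extends to a name of every real near $s$. Hence $\varphi$ is locally constant, and therefore constant. ∎

### 3.2 Grids

**Definition 2.** A *grid* on $\Gamma$ consists of the following data.

- **(G1)** For each $n$, a finite nonempty set $G_n$ of *nodes*, partitioned into *cells*. Each node carries an element of $A_\Gamma$, which we denote by the same letter. Nodes in the same cell realize the same point.
- **(G2)** For each $n$ and $a\in A_\Gamma$, a set $S_n(a)\subseteq G_n$ and real weights $w_n(a,p)\ge0$ on the cells $p$, with sum $1$. The weights depend only on the point realized by $a$. Every cell of positive weight meets $S_n(a)$.
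- **(G3)** For each $a\in A_\Gamma$ and probe $z$, a number $\mu(a,z)$ such that $d[z]=a[z]$ for all $n\ge\mu(a,z)$ and $d\in S_n(a)$.

We require $G_n$ and its partition to be computable from $n$. The realizers of the nodes, the sets $S_n(a)$, names of the weights, and $\mu$ must be given by sequential programs in all their parameters.

We write $d_p$ for the first node of a cell $p$, and $\pi_n(a)$ for the first node of the nonempty set $S_n(a)$.

The next lemma is Grilliot's argument, adapted from the form given in [Nor05].

**Lemma 5.** *Suppose that $\Gamma$ has a grid. From $a\in A_\Gamma$ and $h\in D_{\Gamma\to\mathsf N}$ defined on $A_\Gamma$, a sequential program computes $N$ such that*
$$h(d)=h(a)\qquad\text{for all }n\ge N\text{ and }d\in S_n(a).$$

*Proof.* Consider sequences $\gamma$ in which each $\gamma(n)$ is a node of $S_n(a)$ or the symbol $*$. Define $b(\gamma)\in D_\Gamma$ by the following program. On a probe $z$, look for the least $n<\mu(a,z)$ with $\gamma(n)\ne *$. Return $\gamma(n)[z]$ if there is one, and $a[z]$ otherwise.

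If $\gamma$ is constantly $*$, then $b(\gamma)$ answers all probes as $a$ does. Otherwise, by (G3), it answers all probes as the first node in $\gamma$ does.

Let $\gamma_N(n)$ be the first $d\in S_n(a)$ with $h(d)\ne h(a)$, if $n\ge N$ and such a node exists. Let it be $*$ in all other cases. By Lemma 3, $N$ has the required property exactly when
$$h(b(\gamma_N))=h(a).$$
Both sides are defined and sequentially computed. The equation holds for large $N$, because $h\circ b$ is continuous and $\gamma_N$ begins with $N$ stars. The program searches for such an $N$. ∎

### 3.3 Existence of grids

**Lemma 6.** *Every context has a grid.*

*Proof.* We use induction on the context. For a product, take products of nodes, cells, sets $S_n$ and weights, and take $\mu$ from the component selected by the probe. The empty context has a single node. It remains to treat an atom $\Delta\to B$, given a grid on $\Delta$. Below, $G_n$, $p$, $d$, $S_n(y)$ and $w_n(y,p)$ refer to that grid.

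*The case $B=\mathsf N$.* The new nodes are the maps $q:G_n\to\{0,\dots,n\}$, each in its own cell. The node $q$ carries $y\mapsto q(\pi_n(y^\circ))$, which is a realizer by Lemma 4.

For a realizer $a$, put $q_a(d)=\min(a(d),n)$. This depends only on the function realized by $a$. Let $S_n(a)=\{q_a\}$, and give its cell weight $1$.

Given $y$, apply Lemma 5 to the function $a$ and the argument $y^\circ$ to obtain $N$. For $n\ge\max(N,a(y))$, Lemma 4 gives
$$q_a(\pi_n(y^\circ))=\min(a(y^\circ),n)=a(y).$$
This proves (G3).

*The case $B=\mathsf R$.* The new nodes are pairs $(q,t)$. Here $q$ assigns to each cell of $G_n$ a multiple of $2^{-n}$ in $[-n,n]$. The table $t$ assigns to each $(d,m)\in G_n\times\{0,\dots,n\}$ a rational with code at most $n$. Two nodes lie in the same cell if they have the same $q$. Define
$$F_q(x)=\sum_p w_n(y,p)\,q(p)\qquad(y\Vdash x).$$
This is well defined by (G2), and a name of it can be computed sequentially from $y$.

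On arguments $y,m$, the realizer of $(q,t)$ behaves as follows.

1. If $m\le n$ and $|t(\pi_n(y),m)-q(p)|<2^{-m}$ for every cell $p$ meeting $S_n(y)$, it returns $t(\pi_n(y),m)$.
2. Otherwise it returns entry $m$ of the computed name of $F_q(x)$.

The number $F_q(x)$ is a convex combination of the values $q(p)$ tested in clause 1. Both clauses therefore give valid approximations, and the node realizes $F_q$. This proves (G1).

Now let $a\Vdash F$. Write $x_p$ for the point realized by the nodes of $p$, and $[s]_n$ for the real $s$ clamped to $[-n,n]$. Give the cell of $q$ the weight
$$\prod_p\max\bigl(0,\ 1-2^n\,\bigl|[F(x_p)]_n-q(p)\bigr|\bigr).$$
These weights depend only on $F$, and their names can be computed from the names $a(d_p)$. They sum to $1$, because the hat functions in each factor form a partition of unity on $[-n,n]$.

Let $t_a(d,m)$ be $a(d)(m)$ if its code is at most $n$, and the rational with code $0$ otherwise. Put
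$$S_n(a)=\bigl\{(q,t_a)\ :\ \bigl|q(p)-[a(d_p)(n)]_n\bigr|<2\cdot2^{-n}\text{ for all }p\bigr\}.$$
Every cell of positive weight meets this set, so (G2) holds. Moreover,
$$\bigl|q(p)-[F(x_p)]_n\bigr|<3\cdot2^{-n}\qquad\text{for }(q,t_a)\in S_n(a).\tag{2}$$

For (G3), fix a probe $(y,m)$ and let $r=a(y)(m)$. Since names satisfy strict inequalities, a search finds $k$ such that $r'=a(y)(k)$ satisfies
$$|r-r'|+4\cdot2^{-k}<2^{-m}.$$
By two applications of Lemma 5, compute $N$ such that $a(d)(m)=r$ and $a(d)(k)=r'$ for all $n\ge N$ and $d\in S_n(y)$. Let $\mu(a,(y,m))$ be an integer at least as large as $N$, $m$, $k$, $|r'|+1$ and the code of $r$.

Suppose that $n$ is at least this bound and $(q,t_a)\in S_n(a)$. Then $t_a(\pi_n(y),m)=r$. If $p$ meets $S_n(y)$, then $|F(x_p)-r'|<2^{-k}$, so clamping does not change $F(x_p)$. By (2),
$$|q(p)-r|<3\cdot2^{-n}+2^{-k}+|r'-r|<2^{-m}.$$
Thus clause 1 applies, and the node answers $r$. ∎

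## 4 Total realizers

### 4.1 Repairing a program

A program that terminates on all realizers may still give unrelated results on two realizers of the same point. We show that this can be corrected uniformly.

**Lemma 7.** *For each atom $\Delta\to B$ there is a sequential operator $\mathrm{rep}$ with the following properties.*

1. *If $g\in D_{\Delta\to B}$ and $g(y)$ is total for every $y\in A_\Delta$, then $\mathrm{rep}(g)\in A_{\Delta\to B}$.*
2. *If $g\Vdash F$, then $\mathrm{rep}(g)\Vdash F$.*

*Proof.* For $B=\mathsf N$, put $\mathrm{rep}(g)(y)=g(y^\circ)$ and use Lemma 4.

For $B=\mathsf R$, fix a grid on $\Delta$ and let $g$ be as in the first claim. Call $n$ *coherent* if
$$|g(d)(m)-g(d')(m')|\le2^{-m}+2^{-m'}$$
for all $m,m'\le n$ and all $d,d'$ in a common cell of $G_n$. This is a finite test. Define functions on $|\Delta|$ by
$$H_n(x)=\sum_p w_n(y,p)\,g(d_p)(n)\qquad(y\Vdash x).$$

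Given $y\Vdash x$ and $m$, Lemma 5 computes $N(y,m)\ge m$ such that $g(d)(m)=g(y)(m)$ for all $n\ge N(y,m)$ and $d\in S_n(y)$. Every cell of positive weight contains such a $d$. Hence
$$|H_n(x)-g(y)(m)|\le2^{-n}+2^{-m}\qquad\text{for coherent }n\ge N(y,m).\tag{3}$$

Define $H=0$ if $0$ is incoherent, and $H=H_n$ if $n+1$ is the least incoherent number. If all numbers are coherent, then (3) shows that $H_n$ converges pointwise, and we let $H$ be the limit. In every case $H$ is a function of points. By (3),
$$|H(x)-g(y)(m)|\le2^{1-m}\qquad\text{if }0,\dots,N(y,m)\text{ are all coherent}.\tag{4}$$

To compute $\mathrm{rep}(g)(y)(m)$, test the numbers up to $N(y,m+2)$ for coherence. If a test fails, we know which finite formula defines $H$, and return entry $m$ of a name of $H(x)$. Otherwise we return $g(y)(m+2)$, which is within $2^{-m-1}$ of $H(x)$ by (4). Thus $\mathrm{rep}(g)\Vdash H$.

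If $g\Vdash F$, then every number is coherent, and (4) gives $H=F$. ∎

### 4.2 The retraction theorem

**Theorem 1.** *For every type $\tau$ there are a PCF type $\tau^*$ and sequential maps $e_\tau:D_\tau\to D_{\tau^*}$ and $r_\tau:D_{\tau^*}\to D_\tau$ such that:*

1. *$e_\tau(a)$ is total for every $a\in A_\tau$;*
2. *$r_\tau(t)\in A_\tau$ for every total $t$;*
3. *if $a\Vdash x$, then $r_\tau(e_\tau(a))\Vdash x$.*

*Proof.* The property is preserved by finite products and isomorphisms. We first prove it for contexts, by induction. For an atom $\Delta\to B$, take the PCF type of functions from $\Delta^*$ to the PCF type of $B$, and put
$$e(a)=a\circ r_\Delta,\qquad r(g)=\mathrm{rep}(g\circ e_\Delta).$$
Property 1 holds because realizers of base type are total. Property 2 is the first part of Lemma 7. If $a\Vdash F$, then $a\circ r_\Delta\circ e_\Delta\Vdash F$, so the second part of that lemma gives property 3.

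For a general type, use induction on size and the decomposition (1). By Lemma 2, only the factors $\Delta\to\mathsf M\tau'$ remain. For these, take the PCF type $\Delta^*\to\tau'^*$ and put
$$e(f)=e_{\tau'}\circ f\circ r_\Delta,\qquad r(g)=r_{\tau'}\circ g\circ e_\Delta.$$
Properties 1 and 3 follow from the induction hypothesis. If $g$ is total, then $r(g)$ maps $A_\Delta$ into $A_{\tau'}$. It therefore realizes the constant function with value $|\tau'|$, which gives property 2. ∎

We shall use the following consequence:
$$t\approx t'\quad\Longrightarrow\quad r_\tau(t)\text{ and }r_\tau(t')\text{ realize the same points}.\tag{5}$$
Indeed, $r_\tau(t\sqcap t')$ is a realizer below both, so Lemma 1 applies.

## 5 Eliminating parallelism

For total functionals, Theorem 1 reduces the problem to Normann's theorem. A specification can have a precondition, so we need a version for functions that are defined on only some total arguments. The algorithm is Normann's [Nor00]. We give the proof to show that it needs no more than the hypothesis stated here.

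### 5.1 Normann's algorithm under a precondition

A *listing* of $h\in D_{\rho\to\iota}$ is an enumeration, possibly with blank entries, of the pairs $(c,v)$ with $c$ compact and $h(c)=v\in\mathbb N$.

**Lemma 8.** *For every PCF type $\rho$ there is a sequential program $\mathrm{run}_\rho$ with the following property. If $\omega$ is a listing of $h$, the element $t\in D_\rho$ is total, and $h$ is defined at every total $t'\approx t$, then $\mathrm{run}_\rho(\omega,t)=h(t)$.*

*Proof.* We use induction on the number of occurrences of $\iota$. Write $\rho$ as a product of types $\rho_j\to\iota$, and $t=(t_j)_j$.

A *description* of $y\in D_{\rho_j}$ is a sequence of compact elements below $y$ such that every compact below $y$ lies below some entry. Decompose $\rho_j$ in the same way as $\rho$. A description of $y$ yields listings of its components. The induction hypothesis therefore gives a sequential $E_j$ such that $E_j(\beta)$ is total and $E_j(\beta)\approx y$ whenever $\beta$ describes a total $y$. In particular, (T2) lets us evaluate $t_j(c^+)$ sequentially from $t$ and $c$.

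A *test* is a triple $(j,s,v)$, where $v\in\mathbb N$ and $s$ is a finite sequence of compact elements of $D_{\rho_j}$ that has a join $c_s$. It stands for the step function $c_s\mapsto v$ in component $j$. A *candidate* is a pair $(C,u)$, where $C$ is a finite set of tests whose step functions have a join $c_C$, and $(c_C,u)$ occurs in $\omega$. From $\omega$ we can enumerate all candidates $(C_i,u_i)$, again allowing blanks.

We put $\mathrm{run}_\rho(\omega,t)=G(0)$, where $G$ is defined by recursion. At a blank entry, $G(i)=G(i+1)$. Otherwise
$$G(i)=\begin{cases}u_i&\text{if }t_j(E_j(\beta^i_{j,s,v}))=v\text{ for all }(j,s,v)\in C_i,\\ G(i+1)&\text{otherwise.}\end{cases}$$
The sequence $\beta^i_{j,s,v}$ is evaluated lazily. Its first entries are those of $s$. A request for a later entry is handled as follows.

1. Evaluate $G(i+1)$.
2. If $G(i+1)\ne u_i$, search in a fixed order for a test $(j',s',v')\in C_i$ and a compact $c\sqsupseteq c_{s'}$ with $t_{j'}(c^+)\ne v'$.
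3. If this search was made and found the test $(j,s,v)$, continue $s$ to a description of $c^+$. In all other cases, continue $s$ to a description of $c_s^+$.

*Claim 1: if $G(i+1)=h(t)$, then $G(i)=h(t)$.*

If $u_i=h(t)$, all the sequences describe total elements. All tests terminate, and both branches return $h(t)$.

If $u_i\ne h(t)$, then $c_{C_i}$ and $t$ have no upper bound. Hence for some test $(j',s',v')\in C_i$, there is a compact $c\sqsupseteq c_{s'}$ at which $t_{j'}$ takes a numerical value other than $v'$. The search therefore terminates. Again all the sequences describe total elements, and the test found by the search fails. So $G(i)=G(i+1)$.

*Claim 2: $G(i)=h(t)$ for some $i$.*

Write $s\bot$ for the partial sequence that is defined only on the entries of $s$. Call a test *good* if
$$t_j(c_s)=v\qquad\text{and}\qquad t_j(E_j(s\bot))=v.$$
Let $t'\sqsubseteq t$ be the join of the step functions of all good tests.

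If $\beta$ describes a total $y$ and $v=t_j(y)$, then by continuity $(j,s,v)$ is good for some prefix $s$ of $\beta$. Thus $t'$ is total, so $t'\approx t$ and $h(t')=h(t)$. By continuity of $h$, some candidate $(C_i,u_i)$ consists of good tests and has $u_i=h(t)$. Since $\beta^i_{j,s,v}\sqsupseteq s\bot$, all its tests succeed, whatever the value of $G(i+1)$.

Downward induction from this $i$ gives $G(0)=h(t)$. ∎

### 5.2 Sequential realizers

**Theorem 2.** *If a specification is met by a computable element, then it is met by a sequential element.*

*Proof.* Let the computable element $f$ meet $(\sigma,\tau,P,Q)$, and put
$$g=e_\tau\circ f\circ r_\sigma .$$
Write $\tau^*$ as a product of types $\rho_j\to\iota$. The components of $g$ are then computable functions $g_j:D_{\sigma^*\times\rho_j}\to D_\iota$, so they have computable listings $\omega_j$. Let $g'$ be the sequential map with components $\mathrm{run}(\omega_j,\cdot)$. We show that $r_\tau\circ g'\circ e_\sigma$ meets the specification.

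Let $a\Vdash x\in P$ and $t=e_\sigma(a)$. By Theorem 1 and (5), $r_\sigma(t')\Vdash x$ for every total $t'\approx t$. For each such $t'$, the element $f(r_\sigma(t'))$ is a realizer, and so $g(t')$ is total. Lemma 8 therefore applies to $g_j$ at $(t,z)$ for every total $z$. It shows that $g'(t)$ is total and $g'(t)\approx g(t)$.

Choose $y$ with $f(r_\sigma(t))\Vdash y$ and $(x,y)\in Q$. Theorem 1 gives $r_\tau(g(t))\Vdash y$, and (5) gives $r_\tau(g'(t))\Vdash y$. ∎

The proof is effective: the sequential program can be computed from the two types and an index of $f$. Taking $\sigma=\mathsf 1$ extends the theorem of [BES02] to all orders.

**Corollary 1.** *At every finite type, a functional of the intensional hierarchy that is definable in PCF with parallel operators is definable in PCF.*

### 5.3 Abstract real numbers

An *implementation* of the interface of [KPT22] chooses PCF types and realizability relations for the reals and for the Kleeneans $\{\mathit{tt},\mathit{ff},\bot\}$. It supplies computable realizers of the following operations:

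- the constants $0,1$ and the field operations;
- the comparison $<$, with Kleenean values;
- $\mathsf{select}$, which takes two Kleeneans of which at least one is true, and indicates one that is true;
- the limit $x$ of a sequence with $|x_n-x|\le2^{-n}$.

The clauses of Section 2.2 interpret types and specifications over any implementation. A *client* is a term of PCF extended with two abstract types and constants for these operations.

**Corollary 2.** *If a specification is met by a computable element over some implementation, then there is one client that meets it over every implementation.*

*Proof.* A client turns a name into an abstract real by taking the limit of its entries. In the other direction, it computes entry $m$ of a name of $x$ by running through an enumeration $q_0,q_1,\dots$ of the rationals and evaluating
$$\mathsf{select}\bigl((x-q_i)^2<4^{-m},\ \ 4^{-m-1}<(x-q_i)^2\bigr).$$
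At least one comparison is true. The client returns $q_i$ when the first is selected, which happens at the latest when $|x-q_i|<2^{-m-1}$.

Over every implementation, both clients realize the identity of $\mathbb R$. They lift to mutually inverse translations at all types. Translate the given element to names, apply Theorem 2, and translate the resulting PCF term back. ∎

**Remark 1.** These results concern computability in the Scott model, which covers PCF extended by any computable continuous operators. The soundness proof of [KPT22] uses Kleene's second algebra instead. There a machine can also observe how much of an argument has been read, and from order three on that model contains functionals outside the intensional hierarchy [Nor05, Sch10]. Theorem 2 makes no claim about those functionals. The programs it produces also use general recursion, so we do not claim that they can be extracted from proofs in the type theory.

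## 6 Erratic nondeterminism

In an implementation as above, $\mathsf{select}$ is a function of realizers. Its results may depend on the names involved, but they are repeatable. We now let each call of the input make its own choice. Maximization and integration then have no sequential program, in contrast to [Sim98] and Theorem 2.

### 6.1 Erratic inputs and procedures

**Definition 3.** An *erratic input* is a pair $(F,\ell)$. Here $F:\mathbb R\to[0,1]$ is continuous and vanishes outside $[0,1]$, and $\ell$ maps $\mathbb N$ to the positive integers. We require that $F$ varies by at most $2^{-m-2}$ on every interval of length $2^{2-\ell(m)}$.

When called with a sequence $\alpha$ of rationals and a precision $m$, the input reads $\ell(m)$ entries and forms the interval
$$I=\bigcap_{i<\ell(m)}[\alpha(i)-2^{-i},\ \alpha(i)+2^{-i}].$$
It may return any multiple $v\in[0,1]$ of $2^{-m}$ that is *valid on $I$*, meaning that $|v-F(x)|<2^{-m}$ for all $x\in I$.

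The length of $I$ is at most $2^{2-\ell(m)}$. Rounding the value of $F$ at the left end of $I$ therefore gives an answer within $\frac34 2^{-m}$ of $F$ throughout $I$. We call it the *standard answer*, and take it to be $0$ if $I$ is empty. An erratic input is thus a nondeterministic realizer of $F$ that always terminates on names and is always correct.

**Definition 4.** A *procedure* consists of a set of *calls* and a *main tree*. Each call $j$ has a precision $m_j$ and a sequence of *argument trees*. Trees may be infinite. Their leaves are labelled by rationals or by $\bot$. Their inner nodes are labelled by calls and have a branch for each answer.

A *run* on $(F,\ell)$ evaluates the main tree. At a node labelled $j$, it reuses the answer to $j$ if it already has one. Otherwise it evaluates the first $\ell(m_j)$ argument trees of $j$ in order, obtains an interval $I_j$, and receives any permitted answer $v_j$. A leaf $\bot$ causes divergence. The run *terminates* if it reaches a rational leaf of the main tree in finitely many steps, and that leaf is its output.

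A PCF term with a free variable $f$ for the input gives a procedure. Reduce the term until it needs the value of an application $f\,U\,m$ with $m$ a numeral. This is a new call, whose argument trees are those of $U\,0,U\,1,\dots$, and each branch continues the reduction with the corresponding answer.

Procedures are more general than this. They need not be computable, and a call may label many nodes. The latter allows memoization, as in a lazily evaluated sequence obtained by nondeterministic dependent choice.

We use the following *extension property*. Suppose that a run on $(F,\ell)$ terminates, that $\ell'\ge\ell$, and that its answers remain valid for $F'$ on its intervals. Then a run on an erratic input $(F',\ell')$ may give the old answers to all the old calls. If that run terminates, it makes every old call, on a subinterval of the old interval, and has the same output. Indeed, every tree evaluated in the old run follows the same path under the old answers. Each such tree is evaluated again, by induction starting from the main tree.

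### 6.2 Maximization and integration

**Theorem 3.** *Suppose that every run of a procedure on every erratic input terminates. Let $o$ be its output on the zero function, with $\ell=1$ and standard answers. For every $\varepsilon>0$ there is an erratic input $(F,\ell)$ such that $F=1$ on a set of measure at least $1-\varepsilon$, and some run on $(F,\ell)$ has output $o$.*

*Consequently, no procedure approximates $\max F$, or $\int_0^1F$, with error less than $1/2$ in all runs on all erratic inputs.*

The idea is to raise the function in steps so small that all earlier answers stay valid. Before an answer would become invalid, we read more of its argument and stop raising the function there. If the process never reached height $1$, its limit would admit an infinite run.

*Proof.* Put $\delta_m=2^{-m-3}$, and let $L_m(c)$ be the least multiple of $\delta_m$ strictly above $c$. At stage $k$ we have:

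- a height $c_k\le1$ and an erratic input $(F_k,\ell_k)$ with $F_k\le c_k$;
- a finite union $U_k\subseteq(0,1)$ of open intervals on which $F_k=c_k$;
- a run $R_k$ on $(F_k,\ell_k)$ with output $o$.

We maintain two invariants.

**(a)** For each call $j$ of $R_k$, either $I_j\cap U_k=\emptyset$ or $v_j+2^{-m_j}>L_{m_j}(c_k)$.

**(b)** For each $m$, the function $F_k$ varies by at most $2\delta_m-(L_m(c_k)-c_k)$ on every interval of length $2^{2-\ell_k(m)}$.

Start with $c_0=0$, $U_0=(0,1)$, and the input and run in the statement. Both invariants hold. We stop when $c_k=1$. Otherwise the next stage has three steps.

*Raising the function.* Let $m^*$ be the largest precision of a call in $R_k$, or $0$ if there is no call. Put $c_{k+1}=L_{m^*}(c_k)\le1$. Choose a finite union $V\subseteq U_k$ of open intervals with $U_k\setminus V$ of measure at most $\varepsilon2^{-k-2}$, and a continuous $\varphi:\mathbb R\to[0,1]$ that is $1$ on $V$ and $0$ outside $U_k$. Set
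$$F_{k+1}=F_k+(c_{k+1}-c_k)\varphi .$$
All old answers remain valid. If $I_j$ misses $U_k$, the function has not changed there. Otherwise (a) gives
$$F_k\le F_{k+1}\le c_{k+1}\le L_{m_j}(c_k)<v_j+2^{-m_j}.$$

*Reading more entries.* Call $m$ *due* if $c_{k+1}$ is a multiple of $\delta_m$. Every $m\ge m^*$ is due. If $m$ is not due, then $L_m(c_{k+1})=L_m(c_k)$. In that case keep $\ell_{k+1}(m)=\ell_k(m)$. Invariant (b) is preserved, since the variation grows by at most $c_{k+1}-c_k$.

If $m$ is due, choose $\ell_{k+1}(m)\ge\ell_k(m)$ so large that $F_{k+1}$ varies by at most $\delta_m$ on intervals of length $2^{2-\ell_{k+1}(m)}$. This restores (b). Also make this length, multiplied by the number of calls in $R_k$, at most $\varepsilon2^{-k-2}$.

Invariant (b) shows that $(F_{k+1},\ell_{k+1})$ is an erratic input. Let $R_{k+1}$ be the run that gives old answers to old calls and standard answers to new calls. It terminates by hypothesis. By the extension property, it contains the calls of $R_k$ and has output $o$.

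*Protecting old answers.* Obtain $U_{k+1}$ from $V$ by removing the new intervals of those calls of $R_k$ whose precision is due. This establishes (a) for those calls, and (a) persists for the other old calls. If a new call $j$ has an interval meeting $U_{k+1}$, its standard answer satisfies
$$v_j+2^{-m_j}\ge c_{k+1}+2\delta_{m_j}>L_{m_j}(c_{k+1}).$$
So (a) holds for all calls.

Stage $k$ removes measure at most $\varepsilon2^{-k-1}$ from $U_k$. If the construction stops, we therefore have the required input and run.

Suppose that it never stops. The precisions of the recorded calls are then unbounded, since otherwise the heights would increase strictly through a finite set. In particular, infinitely many calls are recorded.

The functions $F_k$ increase uniformly to a continuous function $F$. Each $m$ is due only finitely often, because $[0,1]$ contains finitely many multiples of $\delta_m$. Hence $\ell_k(m)$ is eventually constant, with some value $\ell(m)$. By (b), $(F,\ell)$ is an erratic input.

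Every recorded answer is valid for this input. Given a recorded call $j$, choose $k$ such that $j$ occurs in $R_k$ and $m_j$ is never due afterwards. If $I_j$ misses $U_k$, then $F=F_k$ on $I_j$. Otherwise all later heights are below $L_{m_j}(c_k)$, and (a) gives
$$F_k\le F\le L_{m_j}(c_k)<v_j+2^{-m_j}.$$
So there is a run on $(F,\ell)$ that gives the recorded answers to recorded calls and standard answers to all others. It terminates by hypothesis. By the extension property it contains the calls of every $R_k$, which is impossible.

For the last assertion, correctness on the zero function would give $o<1/2$. For small enough $\varepsilon$, both the maximum and the integral of the function we constructed exceed $o+1/2$. ∎

**Remark 2.** Only the input is erratic in Theorem 3. The procedure may resolve its own choices in any fixed way, and may remember countably many answers. The theorem does not cover an operator that races possibly divergent computations, such as the guarded choice of Clerical [BPS24].

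## 7 Conclusion and Future Work

We have shown that parallel operators add no expressive power to exact real computation over stream representations, at any finite type and for any specification in the sense of Definition 1. The abstract interface of arithmetic, comparison, choice and limits suffices to write the sequential programs. The main step is that all these types are sequentially definable retracts of types of total functionals.

Repeatability of choice is essential to this result, already at order two. A later version of the type theory [KPT26] adds a choice principle over Baire space, which expresses a form of repeatability, together with a continuity principle. It would be interesting to find a recursion principle that, combined with such a choice principle, extracts exactly the programs of Theorem 2.

Our constructions give no useful bound on running time. It also remains to treat Kleeneans and preconditions nested inside argument types, and to characterize the functionals that can be computed on erratic inputs.

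## References

[Ber93] U. Berger. Total sets and objects in domain theory. *Annals of Pure and Applied Logic* 60:91–117, 1993.

[BES02] A. Bauer, M. H. Escardó and A. Simpson. Comparing functional paradigms for exact real-number computation. In *ICALP 2002*, LNCS 2380, Springer, 2002.

[BPS24] A. Bauer, S. Park and A. Simpson. An imperative language for verified exact real-number computation. arXiv:2409.11946, 2024.

[EHS04] M. H. Escardó, M. Hofmann and T. Streicher. On the non-sequential nature of the interval-domain model of real-number computation. *Mathematical Structures in Computer Science* 14(6):803–814, 2004.

[Gri71] T. J. Grilliot. On effectively discontinuous type-2 objects. *Journal of Symbolic Logic* 36:245–248, 1971.

[HTZ26] J. Hyun, H. Thies and M. Ziegler. Algorithmic cost in "Exact Real Computation". arXiv:2608.23603, 2026.

[KPT22] M. Konečný, S. Park and H. Thies. Extracting efficient exact real number computation from proofs in constructive type theory. arXiv:2202.00891, 2022.

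[KPT26] M. Konečný, S. Park and H. Thies. Formalizing hyperspaces and operations on subsets of Polish spaces over abstract exact real numbers. *Logical Methods in Computer Science* 22(4:20), 2026.

[LN15] J. Longley and D. Normann. *Higher-Order Computability*. Springer, 2015.

[Lon17] J. Longley. An intrinsic treatment of ubiquity phenomena in higher-order computability models (Part I). Draft, 2017.

[ME07] J. R. Marcial-Romero and M. H. Escardó. Semantics of a sequential language for exact real-number computation. *Theoretical Computer Science* 379:120–141, 2007.

[Nor00] D. Normann. Computability over the partial continuous functionals. *Journal of Symbolic Logic* 65(3):1133–1142, 2000.

[Nor01] D. Normann. The continuous functionals of finite types over the reals. In *Domains and Processes*, Kluwer, 2001.

[Nor04] D. Normann. Hierarchies of total functionals over the reals. *Theoretical Computer Science* 316, 2004.

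[Nor05] D. Normann. Comparing hierarchies of total functionals. *Logical Methods in Computer Science* 1(2:4), 2005.

[PBC+24] S. Park, F. Brauße, P. Collins, S. Kim, M. Konečný, G. Lee, N. Müller, E. Neumann, N. Preining and M. Ziegler. Semantics, specification logic, and Hoare logic of exact real computation. *Logical Methods in Computer Science* 20(2:17), 2024.

[Plo77] G. D. Plotkin. LCF considered as a programming language. *Theoretical Computer Science* 5:223–255, 1977.

[Sch10] M. Schröder. $\mathbb N^{\mathbb N^{\mathbb N}}$ does not satisfy Normann's condition. arXiv:1010.2396, 2010.

[Sim98] A. Simpson. Lazy functional algorithms for exact real functionals. In *MFCS 1998*, LNCS 1450, Springer, 1998.
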